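# Sharp energy-norm thresholds for the spectrum (in)stability of quantum corrected Schwarzschild black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which quasinormal mode (QNM) frequencies of a quantum corrected Schwarzschild black hole can be produced by real potential perturbations of small energy norm. The analysis is nonperturbative and uses no discretization. Near null infinity, arbitrarily small perturbations can place a mode at any damped, oscillating frequency. Near the event horizon, they can do so exactly on the QNM spectrum and in the closed region $\operatorname{Im}\omega\ge\kappa/2$, where $\kappa$ is the surface gravity. Below this threshold we find the maximal migration, including its constant. We then solve the peak limit $H\to\infty$, at fixed energy norm, of the two tanh profiles studied numerically by Cao et al. At the horizon, modes below $\kappa/2$ persist, the modes above it are replaced by a different set, and new modes condense on the threshold. At infinity, every mode persists, and a simple mode migrates by an amount of order $H^{2M\operatorname{Im}\omega-3/4}\exp[-4\sqrt{H(|\omega|-\operatorname{Im}\omega)}]$ in horizon units. Thus infinity is the more dangerous location in the worst case, but the numerically observed ordering of the two profiles is reversed when they are sharply peaked.

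## 1 Introduction

Black hole spectroscopy compares the ringdown signal with the QNM spectrum of an isolated black hole. Surrounding matter and quantum corrections alter the effective potential, so one needs to know how far a small alteration can move the spectrum. Jaramillo, Panosso Macedo and Al Sheikh formulated this question through the pseudospectrum of the hyperboloidal evolution operator [1]. The size of a perturbation is then measured by the energy norm [1,2].

Cao, Chen, Wu, Xie and Zhou [3] applied this framework to the quantum corrected black hole of [4]. They placed a tanh profile with shape factor $H$ at the horizon or at null infinity and held its energy norm fixed. For $H$ up to 20, they found numerically that the profile at infinity destabilizes the spectrum more easily, and that peaked profiles are more efficient than broad ones. The fundamental mode was stable in all their examples.

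Several mechanisms behind such observations are known. The first-order shift is an integral of the perturbation against the squared mode function [5]. It is therefore exponentially amplified for a distant bump [6,7], and amplified by a power for short scales near the horizon [8]. Exponentially weak distant defects can even produce exceptional points [9]. The energy norm of a bump was examined in [10], and Daghigh et al. [11] showed in examples that stability depends on how the amplitude decreases with distance. Gajic and Warnick proved stability under perturbations that are small in Gevrey norms at infinity [12]. Peaked profiles of fixed energy norm are not small in those norms. The value $\kappa/2$ has appeared before as the edge of the continuous spectrum of the unperturbed operator for anti-de Sitter black holes [13,14].

The closest recent work is that of Wu et al. [15], who introduced the structured pseudospectrum to black hole physics. They computed it for a discretized Schwarzschild operator and finite-dimensional spaces of potentials, and found locally elliptical contours.

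Here we treat the continuum problem and allow all real smooth potentials supported near either boundary. Theorem 1 determines the resulting structured pseudospectrum at infinity, and its limit and local shape at the horizon. Theorems 2 and 3 give the limiting spectra and sharp migration laws for the profiles of [3]. To our knowledge these statements are new even for the Schwarzschild black hole.

Sec. 2 describes the background, and Sec. 3 sets up the Wronskian and the energy norm. The theorems are stated and proved in Sec. 4. Sec. 5 contains the conclusions and discussion. Three auxiliary estimates are proved in the Appendix.

## 2 The quantum corrected black hole and the radial equation

The metric function is $f=1-2M/r+\alpha M^2/r^4$ [4]. Set $r_+=1$, $r_-=q^2$ with $0\le q<1$, and define
$$
\sigma=1/r,\qquad \xi=1-\sigma,\qquad b=\frac{q^6}{1+q^2+q^4},\qquad m=2M=1+b .
$$
Then $f=1-m\sigma+b\sigma^4$ and $\kappa=(1-3b)/2$. For a massless scalar field with angular momentum $l\ge0$, the hyperboloidal coefficients of [3] can be written as
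$$
p=\sigma^2f,\qquad q_l=l(l+1)+\sigma(m-4b\sigma^3),\qquad w=4(1+m\sigma)(m^2-b\sigma^2-mb\sigma^3).
$$
On $[0,1]$ we have $q_l\ge2\kappa\sigma$ and $w\ge4$. Put $w_1=w(1)$.

Let $y$ be the tortoise coordinate, so that $\partial_y=p\,\partial_\xi$. For time dependence $e^{i\omega t}$ and a real perturbation $\delta q$ of $q_l$, the radial equation is
$$
\Psi_{yy}+(\omega^2-V-\delta V)\Psi=0,\qquad V=pq_l,\quad \delta V=p\,\delta q. \tag{1}
$$

The proofs use only the following properties. The functions $f$ and $q_l$ are real polynomials in $\sigma$, with $f(0)=1$ and $f'(0)=-m$. The function $f$ is positive on $[0,1)$ and has a simple zero at $1$. Finally, $q_l>0$ on $(0,1]$, and $w$ is continuous and positive. The theorems therefore also cover the Regge–Wheeler potential with $l\ge2$ and scalar fields on subextremal Reissner–Nordström spacetimes.

The spectrum is symmetric under $\omega\mapsto-\bar\omega$. We work in the open quadrant
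$$
Q=\{\operatorname{Re}\omega>0,\ \operatorname{Im}\omega>0\}
$$
and write
$$
\lambda=\frac{i\omega}{2\kappa},\qquad \mu=1+2\lambda,\qquad \nu=\frac{\operatorname{Im}\omega}{\kappa}.
$$
The letters $C,c$ denote positive constants, and $\asymp$ denotes equality up to such constants.

## 3 The set up

### 3.1 The Wronskian

For $\omega\in Q$, $2\lambda$ is not an integer. The unperturbed equation thus has Frobenius solutions
$$
\phi_\pm=\xi^{\pm\lambda}F_\pm(\xi),\qquad F_\pm(0)=1,
$$
with $F_\pm$ analytic on $[0,1)$. The solution $\phi_+$ is ingoing. With $W(\Psi_1,\Psi_2)=\Psi_1\partial_y\Psi_2-\Psi_2\partial_y\Psi_1$, we have $W(\phi_+,\phi_-)=-2i\omega$.

Infinity is an irregular singular point of rank one. There is a unique solution with
$$
\psi\sim e^{-i\omega r}r^{-im\omega}\qquad\text{as } r\to\infty \text{ in } |\arg(i\omega r)|<3\pi/2,
$$
and this expansion can be differentiated [16, Ch. 7]. It is the usual outgoing solution, obtained by analytic continuation from $\operatorname{Im}\omega<0$. Define
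$$
D=W(\phi_+,\psi),\qquad D_-=W(\phi_-,\psi).
$$
Both functions are holomorphic in $Q$, and neither vanishes identically (Appendix C). The zeros of $D$ form the QNM spectrum $\Sigma$. The zeros of $D_-$ are total transmission modes [17].

Every perturbation below is either smooth with compact support in $(0,1)$, or analytic near $[0,1]$. The same boundary conditions then define $\phi_\delta$, $\psi_\delta$ and $D_\delta=W(\phi_\delta,\psi_\delta)$. The perturbed QNMs are the zeros of $D_\delta$.

At a mode $\omega_n$ we have $\phi_+=c_n\psi$ with $c_n\ne0$, and hence
$$
D_-(\omega_n)=2i\omega_n/c_n\neq0. \tag{2}
$$
For a simple mode, set $N_n=1/[c_nD'(\omega_n)]$. Suppose that $D_\delta\to D$ uniformly near $\omega_n$. By Hurwitz's theorem and Cauchy's estimates, there is then exactly one nearby perturbed mode, and its displacement is
$$
\Delta\omega_n=-(1+o(1))\,D_\delta(\omega_n)/D'(\omega_n). \tag{3}
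$$

We will also use variation of constants. Let $\Psi_1,\Psi_2$ be unperturbed solutions with Wronskian $W\neq0$. Write a solution of (1) as $\Psi=X\Psi_1+Y\Psi_2$, with $\Psi_y=X\partial_y\Psi_1+Y\partial_y\Psi_2$. Then
$$
X_y=-\delta V\,\Psi_2\Psi/W,\qquad Y_y=\delta V\,\Psi_1\Psi/W. \tag{4}
$$

### 3.2 The energy norm of a perturbation

Up to a phase, the perturbation of the hyperboloidal operator is $\delta L(\Psi,\Pi)=(0,\delta q\,\Psi/w)$. Its norm in the energy space of [1,3] is
$$
\|\delta L\|_E^2=\sup_{\Psi}\frac{\int_0^1\delta q^2|\Psi|^2w^{-1}d\sigma}{E[\Psi]},\qquad E[\Psi]=\int_0^1\big(p|\Psi'|^2+q_l|\Psi|^2\big)d\sigma, \tag{5}
$$
where $\Psi$ runs over nonzero Lipschitz functions on $[0,1]$.

For $h\ge2$, put
$$
a_h=\Big(\frac{2\kappa w_1h}{\ln h}\Big)^{1/2},\qquad g_0(u)=1-\tanh u .
$$
With $h=2H$, the two profiles of [3] are $Ag_0(h\xi)$ at the horizon and $Ag_0(h\sigma)$ at infinity. We write $\|g\|$ for the $L^2(0,\infty)$ norm, so that $\|g_0\|^2=2\ln2-1$.

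**Lemma 1.**

(a) One always has $\|\delta L\|_E\le C\sup|\delta q|$. If $\delta q$ is supported in $\xi\le1/2$, then also $\|\delta L\|_E\le C\sup\xi^{1/2}|\ln\xi|\,|\delta q|$.

(b) Let $\delta q=Ag(h\xi)$, with $g$ fixed and $|g(u)|\le Ce^{-u}$. Then, as $h\to\infty$,
$$
\|\delta L\|_E=(1+o(1))|A|\,\|g\|/a_h .
$$
The lower bound is uniform over all $g$ supported in $[0,1]$. For such $g$, one also has $\|\delta L\|_E\ge c|A|\,\|g\|/a_h$ for every $h\ge2$.

(c) If $\delta q=Ag_0(h\sigma)$, then $\|\delta L\|_E\asymp|A|$, uniformly in $h\geq2$.

The proof is in Appendix A. At fixed energy norm, the amplitude thus grows like $(H/\ln H)^{1/2}$ at the horizon and stays bounded at infinity.

## 4 (In)stability of the QNM spectrum

The results at the horizon follow from one formula for the perturbed Wronskian. Let $\mathcal M_g(\mu)=\int_0^\infty g(u)u^{\mu-1}du$, continued meromorphically where necessary. For the tanh profile, the standard Mellin transform of $(e^u+1)^{-1}$ gives
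$$
\mathcal M(\mu):=\mathcal M_{g_0}(\mu)=2^{1-\mu}(1-2^{1-\mu})\Gamma(\mu)\zeta(\mu). \tag{6}
$$

**Lemma 2.** Let $\delta q=Ag(h\xi)$, and let $\eta=A/h>0$ be small. Then
$$
D_\delta=\big(1+O(\eta)\big)D-\frac{Ah^{-\mu}}{2i\omega}\Big[\mathcal M_g(\mu)+O(\eta+h^{-1})\Big]D_-+\mathcal R \tag{7}
$$
in each of the following cases.

(a) $g\in C_c^\infty(0,1)$ has bounded $L^2$ norm and $h\ge2$. Here $\mathcal R=0$, and (7) is uniform in $g$ and on compact subsets of $Q\cap\{\nu<1/2\}$.

(b) $g=g_0$ and $h$ is large. Here $\mathcal R=O(e^{-ch})$, and (7) is uniform on compact subsets of $Q$.

*Proof.* Write $\phi_\delta=X\phi_++Y\phi_-$, and put $u=h\xi$ and $\tilde Y=h^{2\lambda}Y$. Since $\delta V\,dy=\delta q\,d\xi$, the system (4) becomes
$$
\begin{aligned}
X_u&=\frac{\eta g}{2i\omega}F_-\big(F_+X+u^{-2\lambda}F_-\tilde Y\big),\\
\tilde Y_u&=-\frac{\eta g}{2i\omega}F_+\big(u^{2\lambda}F_+X+F_-\tilde Y\big),
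\end{aligned}\tag{8}
$$
where $F_\pm=1+O(u/h)$ for $u\le h/2$.

(a) The initial value is $(X,\tilde Y)=(1,0)$. On $(0,1)$ the coefficients are bounded by $C\eta|g|u^{-\nu}$. By Cauchy–Schwarz, the integral of this bound is at most $C\eta\|g\|(1-2\nu)^{-1/2}$. Gronwall's inequality gives $X=1+O(\eta)$ and $\tilde Y=O(\eta)$. Substituting these into the second equation gives
$$
\tilde Y(1)=-\frac{\eta}{2i\omega}\big[\mathcal M_g(\mu)+O(\eta+h^{-1})\big].
$$
Beyond the support, $D_\delta=XD+YD_-$. Since $\eta h^{-2\lambda}=Ah^{-\mu}$, this is (7).

(b) The integral at $u=0$ may now diverge, so we start with power series. For $Z=u^{-2\lambda}\tilde Y$, the system (8) reads
$$
uX_u=\frac{\eta ug_0}{2i\omega}F_-(F_+X+F_-Z),\qquad uZ_u+2\lambda Z=-\frac{\eta ug_0}{2i\omega}F_+(F_+X+F_-Z).
$$
Work in the Banach algebra of power series in $u$ with absolutely summable coefficients. It contains $g_0=\sum_{k\geq0}\gamma_ku^k$, whose radius of convergence is $\pi/2$. In this algebra $F_\pm(u/h)=1+O(h^{-1})$.

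On series without constant term, the inverses of $u\partial_u$ and $u\partial_u+2\lambda$ divide the $k$th coefficient by $k$ and by $k+2\lambda$. They are bounded because $|k+2\lambda|\ge\operatorname{Re}\omega/\kappa$. A Neumann series therefore gives a solution with $X(0)=1$ and $Z(0)=0$. The function $\xi^\lambda(F_+X+F_-Z)$ has the ingoing Frobenius form, so it equals $\phi_\delta$. At $u=1$,
$$
X=1+O(\eta),\qquad \tilde Y=-\frac{\eta}{2i\omega}\Big[\sum_{k\ge0}\frac{\gamma_k}{k+\mu}+O(\eta+h^{-1})\Big].
$$

On $[1,h/2]$, the coefficients of (8) are bounded by $C\eta u^\nu e^{-2u}$. Gronwall's inequality preserves $X=1+O(\eta)$. It also shows that the bracket changes by $\int_1^\infty g_0u^{\mu-1}du+O(\eta+h^{-1})$. The series and this integral add up to the meromorphic continuation $\mathcal M(\mu)$.

Finally, $\delta q$ is holomorphic and $O(e^{-ch})$ on $|\sigma|\le1/2$. By Appendix B and Gronwall's inequality on a fixed path, $\psi_\delta-\psi$ and its derivative are $O(e^{-ch})$ at $\sigma=1/2$. Since $X$ and $Y$ are polynomially bounded in $h$, evaluating the Wronskian there gives (7). ∎

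### 4.1 Arbitrary real perturbations near a boundary

For an open interval $J\subset(0,1)$, define the structured pseudospectrum
$$
\Lambda_\epsilon(J)=\{\omega\in Q:\ D_\delta(\omega)=0\ \text{ for some real }\delta q\in C_c^\infty(J)\text{ with }\|\delta L\|_E\le\epsilon\}.
$$
Let $J_h^\infty=\{0<\sigma<1/h\}$ and $J_h^+=\{0<\xi<1/h\}$.

**Theorem 1.** Let $\epsilon>0$ and $h\ge2$.

(i) $\Lambda_\epsilon(J_h^\infty)=Q$.

(ii) At the horizon,
$$
\bigcap_{\epsilon'>0}\Lambda_{\epsilon'}(J_h^+)=\bigcap_{h'\ge2}\Lambda_{\epsilon}(J_{h'}^+)=\Sigma\cup\{\omega\in Q:\operatorname{Im}\omega\ge\kappa/2\}.
$$

(iii) Let $\omega_n$ be a simple mode with $\nu_n<1/2$, and let $B$ be a small disc centred at it. As $h\to\infty$, the set
$$
\frac{(\Lambda_\epsilon(J_h^+)\cap B)-\omega_n}{\epsilon N_na_hh^{-\mu_n}}
$$
converges in Hausdorff distance to a filled ellipse centred at zero. Its semi-axes are given by
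$$
d_\pm^2=\frac12\Big(\frac1{1-2\nu_n}\pm\frac1{|1+2i\omega_n/\kappa|}\Big).
$$
In particular, the maximal migration is
$$
\sup|\Delta\omega_n|=(1+o(1))\,\epsilon\,|N_n|\,d_+\sqrt{2\kappa w_1}\;\frac{h^{\nu_n-1/2}}{\sqrt{\ln h}}. \tag{9}
$$

*Proof.* **Step 1: placing a mode at a given frequency.** Fix $\omega=\omega_R+i\omega_I\in Q$ and one of the two boundaries. Let $s=y$ at infinity and $s=-y$ at the horizon. There are unperturbed solutions
$$
\Psi_1=e^{-i\omega s}(1+o(1)),\qquad \Psi_2=e^{i\omega s}(1+o(1))\qquad(s\to\infty),
$$
where $\Psi_1$ obeys the QNM condition at the chosen boundary. We use (4) in the variable $s$, so that $W=2i\omega$.

Let $X_0\Psi_1+Y_0\Psi_2$ be a nonzero solution obeying the condition at the opposite boundary. The frequency $\omega$ is a perturbed QNM exactly when $Y=0$ beyond the support of $\delta V$.

We may assume $X_0\ne0$. Otherwise choose a real bump $\chi$ supported in the prescribed interval with $\int\chi\Psi_2^2ds\neq0$, and first add $t\chi$ to the potential. This changes $X_0$ to $-tY_0W^{-1}\int\chi\Psi_2^2ds+O(t^2)$, which is nonzero for small $t\ne0$. The cost in norm is arbitrarily small, and the next perturbation will lie beyond this bump.

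Choose $k\in C_c^\infty(1,2)$ with $k\ge0$ and $\int k=1$. For large $j$ and $z\in\mathbb C$, set
$$
k_j(s)=\frac{k(j^{-1}\ln s)}{js},\qquad \delta V=e^{-2\omega_Is}k_j(s)\operatorname{Re}\big(ze^{2i\omega_Rs}\big). \tag{10}
$$
This perturbation is real, and its support lies in $(e^j,e^{2j})$. Moreover,
$$
\int k_j\,ds=1,\qquad \int|k_j'|\,ds\to0,\qquad sk_j\le C/j .
$$

For bounded $z$, the integral of $|\delta V\Psi_1^2|$ is bounded, while those of $|\delta V\Psi_1\Psi_2|$ and $|\delta V\Psi_2^2|$ tend to zero. By (4) and Gronwall's inequality, $Y$ stays bounded and $X=X_0+o(1)$. Integration by parts gives $\int k_je^{-4i\omega_Rs}ds\to0$. The final value of $Y$ is therefore
$$
Y_\infty(z)=Y_0+\frac{X_0}{W}\int\delta V\,\Psi_1^2\,ds+o(1)=Y_0+\frac{X_0z}{2W}+o(1),
$$
uniformly for bounded $z$.

Let $z_0=-2WY_0/X_0$. For large $j$, the continuous map $z\mapsto z-2WY_\infty(z)/X_0$ sends the disc $|z-z_0|\le1$ into itself. By Brouwer's theorem it has a fixed point, at which $Y_\infty=0$ exactly.

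**Step 2: the cost in norm.** At infinity $p\asymp s^{-2}$, so Lemma 1(a) gives
$$
\|\delta L\|_E\le C\sup s^2e^{-2\omega_Is}k_j\to0 .
$$
This proves (i). At the horizon $p\asymp\xi\asymp e^{-2\kappa s}$. The second bound of Lemma 1(a) gives
$$
\|\delta L\|_E\le C\sup s\,e^{(\kappa-2\omega_I)s}k_j\le C/j\qquad\text{if }\omega_I\ge\kappa/2 .
$$
Hence the closed region $\operatorname{Im}\omega\ge\kappa/2$ lies in every $\Lambda_\epsilon(J_h^+)$. So does $\Sigma$, by taking $\delta q=0$.

**Step 3: the stable strip.** Write an admissible perturbation in $J_h^+$ as $\delta q=\epsilon a_hg(h\xi)$. Lemma 1(b) gives $\|g\|\le C$, and $\|g\|\le1+o(1)$ as $h\to\infty$. By Lemma 2(a),
$$
|D_\delta-D|\le C\epsilon\,h^{\nu-1/2}(\ln h)^{-1/2}
$$
locally uniformly in the strip $\nu<1/2$, once $\epsilon$ is small or $h$ is large. A point of the strip outside $\Sigma$ is thus excluded in either limit. This proves (ii).

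For (iii), Eqs. (2), (3) and (7) give
$$
\Delta\omega_n=\epsilon N_na_hh^{-\mu_n}\big[\mathcal M_g(\mu_n)+o(1)\big],
$$
uniformly in admissible $g$. Let $\mathcal E$ be the image of the real unit ball of $L^2(0,1)$ under $g\mapsto\mathcal M_g(\mu_n)$. The rescaled set lies within $o(1)$ of $\mathcal E$.

Conversely, by Lemma 1(b), each fixed $g\in C_c^\infty(0,1)$ with $\|g\|<1$ is admissible for large $h$. The images of these $g$ are dense in the compact set $\mathcal E$, which gives Hausdorff convergence.

The set $\mathcal E$ is an ellipse. Its squared semi-axes are the eigenvalues of the Gram matrix of $\operatorname{Re}u^{2\lambda}$ and $\operatorname{Im}u^{2\lambda}$, namely
$$
\frac12\Big(\int_0^1u^{-2\nu_n}du\pm\Big|\int_0^1u^{4\lambda}du\Big|\Big)=d_\pm^2 .\qquad∎
$$

The threshold line belongs to the unstable side. To reach it, the perturbation (10) is spread over many scales of the distance to the horizon.

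### 4.2 The peak distribution at the event horizon

We say that the perturbed spectrum *converges to the zeros of $G$* in an open set if two conditions hold for large $H$. A compact subset free of zeros of $G$ contains no perturbed mode. A small disc around a zero of order $k$ contains exactly $k$ perturbed modes, counted with multiplicity.

**Theorem 2.** Let $\delta q=Ag_0(h\xi)$ with $h=2H$, where $A>0$ is fixed by $\|\delta L\|_E=\epsilon$. For any fixed $\epsilon>0$, the following hold as $H\to\infty$.

(i) In $Q\cap\{\operatorname{Im}\omega<\kappa/2\}$, the spectrum converges to the zeros of $D$. For a simple mode,
$$
\Delta\omega_n=\frac{\epsilon N_n}{\sqrt{2\ln2-1}}\;a_hh^{-\mu_n}\big[\mathcal M(\mu_n)+o(1)\big]. \tag{11}
$$

(ii) In $Q\cap\{\operatorname{Im}\omega>\kappa/2\}$, the spectrum converges to the zeros of $\mathcal M(\mu)D_-(\omega)$. Each original mode in this region with $\mathcal M(\mu_n)\ne0$ has a fixed neighbourhood that eventually contains no perturbed mode.

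(iii) Every point $\omega_*\in Q$ with $\operatorname{Im}\omega_*=\kappa/2$ is a limit of perturbed modes. If $DD_-\mathcal M\ne0$ at $\omega_*$, there are modes
$$
\omega_h+\frac{2\pi\kappa}{\ln h}\big(j+o(1)\big)\quad\text{for each fixed } j\in\mathbb Z,
$$
where $\omega_h\to\omega_*$ and
$$
\operatorname{Im}\omega_h=\frac\kappa2+\frac{\kappa\ln\ln h}{2\ln h}+O\Big(\frac1{\ln h}\Big).
$$

*Proof.* Lemma 1(b) gives $A=(1+o(1))\epsilon a_h/\|g_0\|$. Thus $\eta\to0$, and
$$
|Ah^{-\mu}|\asymp h^{\nu-1/2}(\ln h)^{-1/2}.
$$

If $\nu<1/2$, Eq. (7) gives $D_\delta\to D$ locally uniformly. Hurwitz's theorem and Eqs. (2) and (3) prove (i).

If $\nu>1/2$, Eq. (7) gives $-2i\omega D_\delta/(Ah^{-\mu})\to\mathcal MD_-$ locally uniformly. Hurwitz's theorem and (2) prove (ii).

For (iii), first assume $DD_-\mathcal M\neq0$ at $\omega_*$. Let $K$ be the value of $\mathcal MD_-/(2i\omega D)$ there. Choose a solution $\omega_h$ of
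$$
\eta Kh^{-i\omega_h/\kappa}=1\qquad\text{with}\quad|\operatorname{Re}(\omega_h-\omega_*)|\le\pi\kappa/\ln h .
$$
Taking the modulus and using $\eta\asymp(h\ln h)^{-1/2}$ gives the stated imaginary part. With $\omega=\omega_h+\kappa z/\ln h$, Eq. (7) gives
$$
D_\delta/D\to1-e^{-iz}
$$
locally uniformly in $z$. The zeros of the limit are $2\pi j$, so Hurwitz's theorem gives the chain. The excluded points of the line are isolated, and the set of limits is closed. They are therefore limits as well. ∎

The condition $\mathcal M(\mu_n)\neq0$ is harmless. We have $\operatorname{Re}\mu=1-\nu<1$ and $\operatorname{Im}\mu>0$, so by (6) only a nontrivial zero of $\zeta$ can violate it. There is none for $\nu\ge1$. All nontrivial zeros of height at most $3\times10^{12}$ have real part $1/2$ [18]. Hence $\mathcal M\ne0$ off the threshold line whenever $\operatorname{Re}\omega\le3\times10^{12}\kappa$.

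In this range, the only modes left above the line are those converging to total transmission modes of the background. Below the line, (11) has the same order as the worst case (9).

### 4.3 The peak distribution at null infinity

**Theorem 3.** Let $\delta q=Ag_0(h\sigma)$ with $h=2H$, where $A>0$ is fixed by $\|\delta L\|_E=\epsilon$. For any fixed $\epsilon>0$, the spectrum converges to the zeros of $D$ throughout $Q$ as $H\to\infty$.

For a simple mode, put $r_h=(h/i\omega_n)^{1/2}$ and $z_h=2(i\omega_nh)^{1/2}$, with principal branches. Then
$$
\Delta\omega_n=(1+o(1))\,2A\,c_n^2N_n\,r_h^{-1-2im\omega_n}\sqrt{\frac{\pi}{z_h}}\;e^{-2z_h}. \tag{12}
$$
In particular,
$$
|\Delta\omega_n|\asymp\epsilon\,H^{m\operatorname{Im}\omega_n-3/4}\exp\Big[-4\sqrt{H\big(|\omega_n|-\operatorname{Im}\omega_n\big)}\Big]. \tag{13}
$$

*Proof.* By Lemma 1(c), $A\asymp\epsilon$. Fix $\omega_0\in Q$ and $\theta\in(\arg\omega_0,\pi/2)$. Let $\Gamma$ be the ray of Appendix B, which starts at $r_0=Re^{-i\theta}$. All estimates below are uniform for $\omega$ near $\omega_0$.

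The poles of $g_0$ lie on the imaginary axis. In the sector $|\arg r|\le\theta$, we therefore have
$$
|g_0(h/r)|\le C\exp(-2h\cos\theta/|r|).
$$
Since $\delta V\,dy=\delta q\,dr/r^2$, it follows that
$$
\int_\Gamma|\delta V|\,|dy|=O(h^{-1}). \tag{14}
$$

The perturbation is $O(e^{-ch})$ in a fixed complex neighbourhood of the horizon. The same bound holds along the real segment to $R$ and the arc from $R$ to $r_0$. The Frobenius construction and Gronwall's inequality then show that $\phi_\delta-\phi_+$ and its derivative are $O(e^{-ch})$ at $r_0$.

Along $\Gamma$ we have $\partial_yW(\phi_+,\psi_\delta)=\delta V\phi_+\psi_\delta$. By Appendix B, this Wronskian tends to $D$ at the far end. Integration gives
$$
D_\delta=D-\int_\Gamma Ag_0(h/r)\,\phi_+\psi_\delta\,\frac{dr}{r^2}+O(e^{-ch}). \tag{15}
$$
Appendix B also shows that $\phi_+\psi_\delta$ is bounded on $\Gamma$. Thus $D_\delta-D=O(h^{-1})$ by (14), and Hurwitz's theorem gives the convergence.

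Now take $\omega=\omega_n$ and $\theta=\pi/4+\tfrac12\arg\omega_n$. This angle is admissible, and $\Gamma$ passes through $r_h$. Write $r=r_h\rho$ with $\rho>0$. We have $\phi_+=c_n\psi$, $g_0(u)=2e^{-2u}/(1+e^{-2u})$, and
$$
2h/r+2i\omega_nr=z_h(\rho+\rho^{-1}).
$$
By Appendix B, the integral in (15) equals
$$
2Ac_n\,r_h^{-1-2im\omega_n}\int_{R/|r_h|}^\infty\rho^{-2-2im\omega_n}e^{-z_h(\rho+1/\rho)}\big(1+e_h(\rho)\big)\,d\rho .
$$
Here $e_h$ is uniformly bounded, and it tends to zero uniformly on $[1/2,2]$.

The argument of $z_h$ is the fixed angle $\theta<\pi/2$. Laplace's method at $\rho=1$ therefore gives $(1+o(1))\sqrt{\pi/z_h}\,e^{-2z_h}$ for the integral without $e_h$. The integral of the modulus has the same order, and the part outside $[1/2,2]$ is exponentially smaller. Hence $e_h$ contributes only a relative error $o(1)$.

The remainder $O(e^{-ch})$ in (15) is negligible compared with this result, so (3) proves (12). Finally,
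$$
\operatorname{Re}z_h=2\sqrt{|\omega_n|h}\,\cos\theta=2\sqrt{H(|\omega_n|-\operatorname{Im}\omega_n)},
$$
which gives (13). ∎

### 4.4 Comparison of the two boundaries

Let $\Delta^+$ and $\Delta^\infty$ be the distances from $\omega_n$ to the perturbed spectra of Theorems 2 and 3. By (11) and Theorem 2(ii), $\Delta^+$ is bounded below by a power of $H$. Combining this with (13) gives the following.

**Corollary.** Let $\omega_n\in Q$ be simple, with $\operatorname{Im}\omega_n\neq\kappa/2$ and $\mathcal M(\mu_n)\ne0$. At equal energy norm, $\Delta^\infty/\Delta^+\to0$ faster than any power of $H$. Moreover, $\Delta^+\to0$ if and only if $\operatorname{Im}\omega_n<\kappa/2$.

As an example, [3] reports $\omega_0=0.9080+0.1687i$ for $q=0.7374$ and $l=2$. Here $\kappa\approx0.369$ and $\nu_0\approx0.457$. If this mode is simple, our laws read
$$
\Delta^+\asymp H^{-0.043}(\ln H)^{-1/2},\qquad \Delta^\infty\asymp H^{-0.57}e^{-3.48\sqrt H},
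$$
with rounded exponents.

The threshold can also lie below the fundamental mode. The eikonal formula [19] gives $\operatorname{Im}\omega_n\to(n+\tfrac12)\lambda_L$ as $l\to\infty$. At the maximum $\sigma_c$ of $p$,
$$
\lambda_L^2=-\tfrac12pp''=\sigma_c^2\big(\tfrac13-b\sigma_c^4\big)\big(1-9b\sigma_c^4\big).
$$
In this approximation, the condition for stability at the horizon is $(2n+1)\lambda_L<\kappa$.

For $q=0$ one has $\lambda_L/\kappa=4/(3\sqrt3)$, so only $n=0$ satisfies the condition. For $b=256/1965$, that is $q\approx0.80$, one has $\sigma_c=5/8$ and $\lambda_L^2\approx0.1005>\kappa^2\approx0.0928$. For this black hole, even the large-$l$ fundamental mode lies on the unstable side.

## 5 Conclusions and discussion

The observations of [3] now have precise ranges of validity.

First, infinity is more destabilizing than the horizon when all shapes are allowed. The horizon retains a stable strip of width exactly $\kappa/2$, whereas infinity has none. For the two tanh profiles the order is reversed in the peak limit. The profile at infinity is holomorphic in the right half-plane, so the rapidly growing integral for the shift can be moved to a ray where it is small.

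Second, concentrating the tanh profile at fixed energy norm destabilizes a mode only at the horizon, and only if its damping rate is at least $\kappa/2$. Every less damped mode returns to its unperturbed position. The same criterion applies to the fundamental mode.

Theorems 2 and 3 concern $H\to\infty$ in compact subsets of $Q$. They do not contradict computations at $H\le20$. For a strongly damped mode, $|\omega_n|-\operatorname{Im}\omega_n$ is small, and the right side of (13) grows over a long range of $H$ before it decays. This suggests, without proving, why the opposite ordering appears at moderate $H$.

Three questions remain open.

1. Our results do not cover the imaginary axis or frequencies that grow with $H$. Modes in those regions could still cause overtaking for the profile at infinity.
2. Theorem 1 allows every real potential in the given interval. It would be useful to know which of the perturbations (10) can be produced by physically reasonable matter.
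3. The horizon argument depends mainly on the Frobenius exponents. An extension to the separated Teukolsky equation would require a suitable energy norm for rotating black holes.

## Appendix

### A The energy norm estimates

The functions $p$ and $q_l$ are positive on $[1/4,3/4]$. The one-dimensional Sobolev inequality thus gives $|\Psi(1/2)|^2\le CE[\Psi]$. Integration by parts and Cauchy–Schwarz then give the Hardy inequalities
$$
\begin{aligned}
\int_0^{1/2}|\Psi|^2d\sigma&\le C\Big(|\Psi(\tfrac12)|^2+\int_0^{1/2}\sigma^2|\Psi'|^2d\sigma\Big)\le CE[\Psi],\\
\int_0^{1/2}\frac{|\Psi|^2}{\xi\ln^2\xi}\,d\xi&\le C\Big(|\Psi(\tfrac12)|^2+\int_0^{1/2}\xi|\Psi'|^2d\xi\Big)\le CE[\Psi].
\end{aligned}
$$
Together they imply $\int_0^1|\Psi|^2d\sigma\le CE[\Psi]$. Inserting these bounds into (5) proves Lemma 1(a).

For (b), note that $p=2\kappa\xi+O(\xi^2)$. Cauchy–Schwarz gives
$$
|\Psi|\le\Big(C+\sqrt{|\ln\xi|/2\kappa}\Big)E[\Psi]^{1/2}\qquad(\xi\le1/2).
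$$
Substitute this in (5) and set $u=h\xi$. By dominated convergence, the region $\xi\le1/2$ contributes at most
$$
(1+o(1))\frac{A^2\|g\|^2\ln h}{2\kappa w_1h}.
$$
The remaining region contributes $O(A^2e^{-h})$.

For the lower bound, use the test function $\Psi_h=\min\{1,|\ln\xi|/\ln h\}$. Its energy is $(2\kappa+o(1))/\ln h$, and is at most $C/\ln h$ for all $h\ge2$. It is bounded by one and tends to one at $\xi=u/h$ for each fixed $u>0$. The numerator in (5) is therefore $(1+o(1))A^2\|g\|^2/(w_1h)$. Since $\Psi_h=1$ on $\xi\le1/h$, this estimate is uniform for $g$ supported in $[0,1]$, and the bound for all $h\ge2$ follows too.

For (c), the upper bound follows from (a). For the lower bound, take $\Psi=\chi(h\sigma)$ with a fixed nonzero $\chi\in C_c^\infty(0,1)$. Its energy is at most $C/h$, while the numerator is at least $cA^2/h$.

### B The outgoing solution on a complex ray

Fix $\omega_0\in Q$ and $\theta\in(\arg\omega_0,\pi/2)$. Let $\Gamma=\{\arg r=-\theta,\ |r|\ge R\}$, and take $R$ so large that $f$ has no zero in $|r|\ge R$. In this appendix, choose the additive constant in $y$ so that $y=r+m\ln r+O(1/r)$.

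For large $R$ and $\omega$ near $\omega_0$, the quantity $\operatorname{Im}(\omega y)$ decreases along $\Gamma$, because $dy=dr/f$ and $f=1+O(1/R)$.

Suppose that $\delta q$ is holomorphic near $\sigma=0$ and in the region $|r|\ge R$, $|\arg r|\le\theta$. Both $\Gamma$ and the real axis lie in the sector defining $\psi_\delta$. On $\Gamma$ this solution is the decaying one, so $U_\delta=e^{i\omega y}\psi_\delta$ satisfies
$$
\begin{aligned}
U_\delta(y)&=1+\int_y^\infty\frac{1-e^{-2i\omega(y'-y)}}{2i\omega}(V+\delta V)U_\delta\,dy',\\
\partial_yU_\delta(y)&=-\int_y^\infty e^{-2i\omega(y'-y)}(V+\delta V)U_\delta\,dy'.
\end{aligned}
$$
The integrals run along $\Gamma$, where both kernels are bounded.

Let $I=\int_\Gamma|\delta V||dy|\le1$, and let $U=e^{i\omega y}\psi$. Since $V=O(r^{-2})$, Gronwall's inequality gives
$$
U=1+O(1/|r|),\qquad |U_\delta-U|+|\partial_y(U_\delta-U)|\le CI .
$$
The last two differences also tend to zero as $|r|\to\infty$.

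The corresponding equation for $e^{-i\omega y}\phi_+$, integrated outward from $Re^{-i\theta}$, has a bounded kernel and a bounded inhomogeneous term. Hence
$$
|\phi_+|+|\partial_y\phi_+|\le C|e^{i\omega y}|\qquad\text{on }\Gamma .
$$
It follows that $\phi_+\psi_\delta$ is bounded on $\Gamma$, and that $W(\phi_+,\psi_\delta-\psi)\to0$ at its far end.

### C The functions $D$ and $D_-$ are not identically zero

Both functions continue across the positive real axis to $\operatorname{Im}\omega<0$, where $D$ is holomorphic and $D_-$ is meromorphic. A zero of $D$ there would give an $L^2$ eigenfunction of the nonnegative operator $-\partial_y^2+V$ with eigenvalue $\omega^2\notin[0,\infty)$. So $D$ has no zero in the lower half-plane.

Normalize $y$ so that $e^{2\kappa y}/\xi\to1$ at the horizon. Then $V=V_1e^{2\kappa y}+\cdots$ with $V_1=2\kappa q_l(1)>0$. The Frobenius series of $\phi_-$ begins
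$$
\phi_-=e^{-i\omega y}\Big(1+\frac{V_1e^{2\kappa y}}{4\kappa^2(1-2\lambda)}+\cdots\Big).
$$
It has a simple pole at $2\lambda=1$, that is, at $\omega=-i\kappa$. The residue solves the radial equation and begins with a nonzero multiple of $e^{\kappa y}$, so it is a nonzero multiple of $\phi_+$. The residue of $D_-$ is therefore a nonzero multiple of $D(-i\kappa)\neq0$. Thus $D_-$ does not vanish identically.
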